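\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\Mom}{\mathbf{Moment}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}

\title{A Short Diagonalization of the Random Walk\\ on Finite Abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

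\begin{abstract}
Lvov diagonalized a Markov chain on finite abelian $p$-groups that comes from the corners of a random $p$-adic matrix. We give a short proof of his theorem. The matrix that counts surjections between groups satisfies a commutation relation. Once this relation is graded by the order of the group, it passes to the inverse matrix. Evaluating it at two points then gives both the unitarity of Lvov's operator and the diagonalization. The same computation shows that his operator is onto, so the transition operator has no square-summable kernel.
\end{abstract}

\section*{Introduction}

Let $X_0$ be the set of isomorphism classes of finite abelian $p$-groups. The Cohen--Lenstra measure on $X_0$ is
\[
\mu_0(G)=\frac{c_0}{\#\Aut(G)},\qquad c_0=\prod_{i\ge1}(1-p^{-i}).
\]
It was proposed in \cite{CL} as a model for class groups, and Friedman and Washington \cite{FW} identified it as the limiting law of the cokernel of a large Haar random matrix over $\Z_p$. Lvov \cite{Lvov} showed that the cokernels of the successive corners of such a matrix form a Markov chain, whose transition operator $\Delta_0$ has the following description.

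\begin{definition}
Given $G\in X_0$, choose an extension $0\to\Z_p\to H\to G\to0$ whose class is uniform in $\Ext(G,\Z_p)$, and then choose a Haar random $h\in H$. Write $\PP(G\to G')$ for the probability that $H/\Z_ph\cong G'$. For a signed measure $\nu$ on $X_0$, put
\[
(\Delta_0\nu)(G')=\sum_G\nu(G)\,\PP(G\to G').
\]
\end{definition}

Let $\Hil$ be the Hilbert space of signed measures with $\|\nu\|^2=\sum_G\nu(G)^2/\mu_0(G)<\infty$. We prove the main theorem of \cite{Lvov} in the following form.

\begin{maintheorem}
There is a unique bounded operator $\U$ on $\Hil$ such that
\begin{equation}\label{eq:U}
\U\left(\frac{\#\Sur(F,\cdot)}{\#\Aut(\cdot)}\right)=\sqrt{c_0}\;\frac{\#\Sur(\cdot,F)}{\#\Aut(\cdot)}\qquad\text{for all }F\in X_0 .
\end{equation}
It is an isometry of $\Hil$ onto $\Hil$. The operator $\Delta_0$ is bounded on $\Hil$, and $\U^{-1}\Delta_0\,\U$ is multiplication by the function $G\mapsto|G|^{-1}$.
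\end{maintheorem}

In particular $\im\U$ contains $\im\Delta_0$, and $\im\U=(\ker\Delta_0)^\perp$, because both sides equal $\Hil$. So the statement contains the First and Second Main Theorems of \cite{Lvov}. Whether $\U$ is onto is left as a question there.

\subsection{Survey of Section 1: The transition matrix}

Let $S$ be the triangular matrix of normalized surjection counts, let $M$ be its inverse, and let $D$ be the diagonal matrix with entries $|G|^{-1}$. By counting, we show that the matrix of $\Delta_0$ in the natural orthonormal basis of $\Hil$ is
\[
(1-p^{-1})\,(SDM)\,D^{-1}\,(SDM)^\tr .
\]

\subsubsection*{Relation with previous work}
The description of a random extension by a random character is used in \cite{Lvov}. Lemma~\ref{lem:transition} is an explicit form of the reversibility proved there. Another short proof of reversibility, valid over profinite local rings, appears in \cite{LvovRings}.

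\subsection{Survey of Section 2: A commutation relation and its inverse}

We show that $S^\tr S$ is a scalar multiple of $SS^\tr$, and that this remains true when a variable records the orders of the groups. A relation of this shape is preserved by inversion, so it also holds for $M$. This observation is what shortens the proof.

\subsubsection*{Relation with previous work}
Without the variable, the relation for $S$ is the ``curious formula'' of \cite{Lvov}, and our proof of it is Lvov's subgroup count with the orders retained. Lemma~\ref{lem:moment} goes back to \cite[\S3]{CL}, and we prove it by the count of extensions familiar from Hall algebras \cite{Riedtmann}. Under the dictionary of \cite[\S6]{NVP}, the graded relation is a case of the skew Cauchy identity for Hall--Littlewood functions \cite{Macdonald}. Inverting the matrix of surjection counts is the basis of the explicit solutions of the moment problem in \cite{SW,VP}. We use none of these works as input.

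\subsection{Survey of Section 3: The spectrum of $\Delta_0$}

The operator $\U$ is the matrix $\sqrt{c_0}\,SM^\tr$. The relation for $S$ says that its columns are orthonormal. The relation for $M$ at $z=1$ says that its rows are orthonormal, and at $z=1/p$ it says that $\U D\,\U^\tr=\Delta_0$.

\subsubsection*{Relation with previous work}
The proof in \cite{Lvov} first establishes reversibility for extensions by $\Z_p^k$ for every $k$. It then obtains moment measures as limits when $k\to\infty$, finds the leading term of $\Delta_0^N\nu$ as $N\to\infty$, and applies the spectral theorem. All of these steps are avoided here.

Diagonalizing a Markov chain through commutation relations is a known method; see \cite{Fulman}. The product $\sqrt{c_0}\,SM^\tr$ has the form of a normally ordered Weyl displacement operator, and this analogy guided our argument.

In \cite{LvovRings}, Lvov refers to a further work, apparently joint with Van Peski, that completes the solution of the spectral problem. An appendix to \cite{Lvov} using symmetric functions is announced in \cite{LvovSym}. We have not seen this material, and we claim no priority for the surjectivity of $\U$ or for the formula in Corollary~\ref{cor:eigen}.

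\subsection{Notation}

\begin{itemize}
\item We write $q=1/p$, $a_G=\#\Aut(G)$ and $|G|=p^{\ell(G)}$. Sums over groups run over $X_0$ unless stated otherwise.

\item Put $Z(z)=\sum_G z^{\ell(G)}/a_G$. Apart from textbook algebra, our only input is the classical formula $Z(z)=\prod_{i\ge1}(1-q^iz)^{-1}$ for $|z|\le1$ (see \cite{Hall} and \cite[\S3]{CL}). We need just two of its values:
\begin{equation}\label{eq:Z}
c_0Z(1)=1,\qquad c_0Z(q)=1-q .
\end{equation}

\item Matrices are indexed by $X_0$, listed by nondecreasing order. There are finitely many groups of each order. The matrix
\[
S(G,F)=\frac{\#\Sur(G,F)}{\sqrt{a_Ga_F}}
\]
is lower triangular with diagonal entries $1$. So it has a lower triangular inverse $M$. Every row of $S$ or $M$ has finite support.

\item $D_z$ is the diagonal matrix with entries $z^{\ell(G)}$, and $D=D_q$.

\item We identify $\Hil$ with $\ell^2(X_0)$ by $\nu\mapsto\nu/\sqrt{\mu_0}$, and write $e_F$ for the standard basis vectors. In these coordinates $\Delta_0$ acts by the matrix
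\[
P(G',G)=\sqrt{a_{G'}/a_G}\;\PP(G\to G').
\]
\end{itemize}

\section{The transition matrix}

\begin{theorem}\label{thm:P}
$P=(1-q)\,(SDM)\,D^{-1}\,(SDM)^\tr$.
\end{theorem}

We prove this by combining two lemmas about the following matrix.

\begin{definition}
Let $\kappa(G,K)$ be the probability that a uniform character $\phi\in\Hom(G,\Q_p/\Z_p)$ has kernel isomorphic to $K$. Put $\delta(G,K)=\sqrt{a_K/a_G}\;\kappa(G,K)$. This matrix is lower triangular.
\end{definition}

\begin{lemma}\label{lem:transition}
$P=(1-q)\,\delta D^{-1}\delta^\tr$.
\end{lemma}

\begin{proof}
Pulling back $0\to\Z_p\to\Q_p\to\Q_p/\Z_p\to0$ along characters gives the standard isomorphism $\Hom(G,\Q_p/\Z_p)\cong\Ext(G,\Z_p)$. The extension attached to $\phi$ is
\[
H=\{(g,t)\in G\times\Q_p:\ \phi(g)=t \bmod \Z_p\}.
\]
It has rank one and torsion $\ker\phi$. Hence $H\cong K\times\Z_p$ with probability $\kappa(G,K)$.

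Now fix $H=K\times\Z_p$. If $H/\Z_ph\cong G'$, then exactly $a_{G'}$ surjections $\pi\colon H\to G'$ have kernel $\Z_ph$, and otherwise none does. The kernel of a surjection $\pi$ has rank one, so it is generated by one element exactly when it is torsion-free, that is, when $\pi|_K$ is injective. In that case $\ker\pi\cong\Z_p$, and its generators have Haar measure $(1-q)/|G'|$ in $H$.

We count these $\pi$ according to the subgroup $K'=\pi(K)\cong K$ of $G'$. There are $a_K$ choices for $\pi|_K$. The element $\pi(0,1)$ may be any of the $|K|$ lifts of any generator of $G'/K'$. The number of generators of $G'/K'$ equals the number of characters of $G'$ with kernel $K'$, both being zero if $G'/K'$ is not cyclic. So there are $a_K|K|\cdot|G'|\,\kappa(G',K)$ such $\pi$ in all. Therefore
\[
\PP(G\to G')=(1-q)\sum_K\kappa(G,K)\,\kappa(G',K)\,|K|\,\frac{a_K}{a_{G'}} .
\]
Multiplying by $\sqrt{a_{G'}/a_G}$ gives the lemma.
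\end{proof}

\begin{lemma}\label{lem:delta}
$\delta=SDM$.
\end{lemma}

\begin{proof}
A given injection $F\to G$ lands in $\ker\phi$ with probability $1/|F|$. Hence
\[
\sum_K\kappa(G,K)\,\#\Inj(F,K)=\#\Inj(F,G)/|F| .
\]
By duality $\#\Inj(F,\cdot)=\#\Sur(\cdot,F)$. Dividing by $\sqrt{a_Ga_F}$ gives $\delta S=SD$.
\end{proof}

\section{A commutation relation and its inverse}

\begin{theorem}\label{thm:comm}
Let $T$ be either $S$ or $M$. For $0<z\le1$,
\begin{equation}\label{eq:comm}
T^\tr D_z\,T=Z(z)\;D_z\,T\,D_z^{-1}\,T^\tr D_z ,
\end{equation}
and the sums defining the left side converge absolutely.
\end{theorem}

The $(F,F')$ entry of \eqref{eq:comm} reads
\begin{equation}\label{eq:entry}
\sum_G T(G,F)\,T(G,F')\,z^{\ell(G)}=Z(z)\sum_K T(F,K)\,T(F',K)\,z^{\ell(F)+\ell(F')-\ell(K)} .
\end{equation}
It suffices to prove \eqref{eq:entry} as an identity of formal power series. Indeed, the right side is $Z(z)$ times a polynomial, so it converges for $0<z\le1$. When $F=F'$ the terms on the left are nonnegative, so every column of $T$ is square-summable. The Cauchy--Schwarz inequality then gives absolute convergence for all $F,F'$.

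\subsection{The relation for $S$}

\begin{lemma}\label{lem:moment}
For every $B\in X_0$,
\[
\sum_G\frac{\#\Sur(G,B)}{a_G}\,z^{\ell(G)}=z^{\ell(B)}Z(z).
\]
\end{lemma}

\begin{proof}
Fix $N\in X_0$, and let $\mathcal E_G$ be the set of exact sequences $0\to N\to G\to B\to0$. The group $\Aut(G)$ acts on $\mathcal E_G$ with stabilizers isomorphic to $\Hom(B,N)$. As $G$ varies, the orbits are the elements of $\Ext(B,N)$. So
\[
\sum_G\frac{\#\mathcal E_G}{a_G}=\frac{\#\Ext(B,N)}{\#\Hom(B,N)}=1 .
\]
For the last equality it is enough to take $B=\Z/p^n$, where the two groups are the cokernel and the kernel of $p^n$ on $N$. Now $\#\mathcal E_G$ is $a_N$ times the number of surjections $G\to B$ with kernel isomorphic to $N$. Multiply by $z^{\ell(B)+\ell(N)}/a_N$ and sum over $N$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:entry} for $T=S$]
A pair of surjections $G\to F$, $G\to F'$ is the same as a surjection from $G$ onto a subgroup $B\subset F\times F'$ that projects onto both factors. By Lemma~\ref{lem:moment},
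\[
\sum_G\frac{\#\Sur(G,F)\,\#\Sur(G,F')}{a_G}\,z^{\ell(G)}=Z(z)\sum_B z^{\ell(B)},
\]
where $B$ runs over these subgroups.

Each subgroup $B$ with $(F\times F')/B\cong K$ is the kernel of exactly $a_K$ surjections $(\alpha,\alpha')\colon F\times F'\to K$. It projects onto both factors if and only if $\alpha$ and $\alpha'$ are both onto. Hence
\[
\sum_B z^{\ell(B)}=\sum_K\frac{\#\Sur(F,K)\,\#\Sur(F',K)}{a_K}\,z^{\ell(F)+\ell(F')-\ell(K)} .
\]
Dividing by $\sqrt{a_Fa_{F'}}$ gives \eqref{eq:entry}.
\end{proof}

\subsection{The relation for $M$}

\begin{proof}[Proof of \eqref{eq:entry} for $T=M$]
Consider the matrices over $\mathbb R[[x]]$ whose $(G,F)$ entry is divisible by $x^{|\ell(G)-\ell(F)|}$. Modulo any power of $x$, their rows and columns have finite support. So they form an associative $\mathbb R[[x]]$-algebra, which is closed under transposition. For $T=S$ or $M$, this algebra contains the matrix
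\[
T_x(G,F)=x^{\ell(G)-\ell(F)}\,T(G,F),
\]
and $S_x$ and $M_x$ are inverse to each other.

Put $z=x^2$ in \eqref{eq:entry} and divide by $x^{\ell(F)+\ell(F')}$. This shows that \eqref{eq:entry}, for all $F,F'$, is equivalent to
\[
T_x^\tr\,T_x=Z(x^2)\,T_x\,T_x^\tr .
\]
We have proved this for $T=S$. Inverting both sides gives
\[
M_x\,M_x^\tr=Z(x^2)^{-1}M_x^\tr\,M_x ,
\]
which is the same relation for $T=M$.
\end{proof}

\section{The spectrum of $\Delta_0$}

\subsection{Proof of the Main Theorem}

Define the matrix
\[
W=\sqrt{c_0}\;SM^\tr .
\]
Since the rows of $S$ and $M$ have finite support, each entry of $W^\tr W$ or $WD_zW^\tr$ is a finite linear combination of the absolutely convergent sums in Theorem~\ref{thm:comm}. This justifies the regroupings below.

Theorem~\ref{thm:comm} for $S$ at $z=1$, together with \eqref{eq:Z}, gives
\begin{equation}\label{eq:columns}
W^\tr W=c_0\,M\,(S^\tr S)\,M^\tr=MS\,S^\tr M^\tr=I .
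\end{equation}
Theorem~\ref{thm:comm} for $M$ gives
\[
WD_zW^\tr=c_0\,S\,(M^\tr D_zM)\,S^\tr=c_0Z(z)\;(SD_zM)\,D_z^{-1}\,(SD_zM)^\tr .
\]
Take $z=1$ and then $z=q$. By \eqref{eq:Z} and Theorem~\ref{thm:P},
\begin{equation}\label{eq:rows}
WW^\tr=I,\qquad WDW^\tr=P .
\end{equation}

By \eqref{eq:columns}, $W$ defines an isometry $\U$ of $\ell^2(X_0)$. By the first identity in \eqref{eq:rows}, the projection of each $e_G$ to the closed subspace $\im\U$ has norm $1$, so $\U$ is onto. By the second, $P$ is the matrix of the bounded operator $\U D\,\U^{-1}$. Thus $\Delta_0=\U D\,\U^{-1}$ on $\Hil$.

It remains to check \eqref{eq:U}. The measures $\#\Sur(F,\cdot)/\#\Aut(\cdot)$ and $\#\Sur(\cdot,F)/\#\Aut(\cdot)$ have coordinate vectors $\sqrt{a_F/c_0}\,S^\tr e_F$ and $\sqrt{a_F/c_0}\,Se_F$. So \eqref{eq:U} says that $WS^\tr=\sqrt{c_0}\,S$, which holds by the definition of $W$. The vectors $S^\tr e_F$ span the finitely supported vectors, which are dense, so \eqref{eq:U} determines $\U$. \qed

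\subsection{Eigenfunctions of $\Delta_0$}

We finish by writing down the eigenbasis. As in \cite{Lvov}, let $\Mom[F]$ be the measure $\#\Sur(\cdot,F)\,\mu_0(\cdot)$. For $V\cong(\Z/p)^k$, put $m(V)=(-1)^kp^{k(k-1)/2}$.

\begin{corollary}\label{cor:eigen}
The measures
\[
E_F=\sum_{V\subset F[p]}m(V)\,\Mom[F/V],\qquad F\in X_0,
\]
where $V$ runs over subgroups, form an orthogonal basis of $\Hil$. They satisfy $\|E_F\|^2=a_F$ and $\Delta_0E_F=|F|^{-1}E_F$. In particular, $\Delta_0$ is injective on $\Hil$, and its eigenvalues are the numbers $p^{-n}$, $n\ge0$, with multiplicity the number of partitions of $n$.
\end{corollary}

\begin{proof}
If $N[p]$ has dimension $r$, the Gaussian binomial theorem gives $\sum_{V\subset N[p]}m(V)=\prod_{i=0}^{r-1}(1-p^i)$, which vanishes unless $N=0$. Apply this to the kernel of each surjection $F\to G$. We find that
\[
\sum_{V\subset F[p]}m(V)\,\frac{\#\Sur(F/V,\cdot)}{\#\Aut(\cdot)}
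\]
is the unit point mass at $F$, whose coordinate vector is $\sqrt{a_F/c_0}\,e_F$. By \eqref{eq:U}, $E_F=\sqrt{a_F}\;\U e_F$. The claims now follow from the Main Theorem.
\end{proof}

\end{document}
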